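# A Countable Lattice of Degrees of Constructibility Which Is Not Join-Continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cardinal-preserving generic extension of $L$ whose degrees of constructibility are a least degree, a greatest degree, a descending $\omega$-sequence, and one further degree which complements every member of that sequence. So a countable lattice of degrees of constructibility need not be dual algebraic, or even join-continuous.

## §0. INTRODUCTION

Since Sacks [12] constructed a minimal degree of constructibility, a basic problem about these degrees has been to determine their possible initial segments. Adamowicz realized all finite lattices [2], and then all constructibly countable well-founded upper semilattices with least element [3]. Abraham and Shore [1] showed that some restriction on the complexity of the lattice is needed.

For constructibly countable lattices with $0$ and $1$, the problem lies between two theorems. Lubarsky [11] proved that such a lattice must be complete if it is to be an initial segment. Groszek and Shore [6] proved that it can be realized if it is dual algebraic. Kjos-Hanssen and Shore [9, §1] survey this work, and we know of no later published result which narrows the gap.

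Either condition might, then, be the exact one. We show that the condition of Groszek and Shore is not. A dual algebraic lattice is *join-continuous*: it satisfies $a\vee\bigwedge D=\bigwedge_{d\in D}(a\vee d)$ whenever $D$ is downward directed. We realize a lattice in which this law fails.

We do not obtain a full characterization. In particular, we do not decide whether Lubarsky's condition is sufficient. Our arguments depend on the fact that removing one element from our lattice leaves a chain.

**DISCUSSION.**

**Theorem 1.** *There is a cardinal-preserving set-generic extension of $L$ in which the degrees of constructibility of reals are exactly*
$$\mathbf 0<\dots<\mathbf b_2<\mathbf b_1<\mathbf b_0<\mathbf 1$$
*and one further degree $\mathbf a$. For every $n$, $\mathbf a\wedge\mathbf b_n=\mathbf 0$ and $\mathbf a\vee\mathbf b_n=\mathbf 1$.*

Here $\mathbf a\vee\bigwedge_n\mathbf b_n=\mathbf a$, whereas $\bigwedge_n(\mathbf a\vee\mathbf b_n)=\mathbf 1$.

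We first add an array $x$ with rows $x_0,x_1,\dots$, and let $b_n$ consist of the rows from $n$ on. We then add $a\in\omega^\omega$ which codes $x$ relative to each $b_n$: the entry $x_j(a(j))$ gives the first $j+1$ bits of $b_0$. There are two obstacles.

The first is that $a$ alone must not construct $x$. We choose each $a(j)$ by means of an ultrafilter. It extends a constructible ultrafilter which row $j$ splits into finitely many pieces, and the coded bits select a piece. The main point, proved in (3.3), is that the rows after $j$ do not split the constructible ultrafilter.

The second is that there may be degrees between $\mathbf a$ and $\mathbf 1$. For example, the sequence $(b_{j+1}\restriction a(j))_{j<\omega}$ reveals much of $x$, but stops short of the coding places. We deal with this by writing that sequence into $a$. In §5 we show that any real which reveals more reveals all of $x$.

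The first forcing is a variant of the ill-founded iterations of Sacks forcing of Groszek [5] and Kanovei [8]. The use of open projections and of finite systems of conditions follows [8]. Lemma (3.3) is related to the preservation theorems of Baumgartner and Laver [4] and Laver [10]. The idea of making a Laver real minimal by attaching unrelated selective ultrafilters to its nodes is taken from Judah and Shelah [7]. We prove the versions that we need.

**SUMMARY AND ORGANIZATION.**

In §1 we construct the ultrafilters. In §2 we define the first forcing and its fusion construction. In §3 we analyze $L[x]$. In §4 we add $a$ and compute its joins with the $b_n$. In §5 we show that there are no other degrees.

**NOTATION AND TERMINOLOGY.**

In forcing, $q\le p$ means that $q$ is stronger. Closed sets, Borel sets and Borel maps coded in $L$ are called constructible, and are reinterpreted in extensions without comment. For an ultrafilter $U$, "for $U$-most $m$" means "for all $m$ in some member of $U$". We write $e\to\infty$ if the integer-valued function $e$ is finite-to-one.

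## §1. THE ULTRAFILTERS

We work in $L$.

**(1.1) NODES.** A *node* is a finite sequence $t=((m_0,u_0),\dots,(m_{j-1},u_{j-1}))$ with $m_i\in\omega$ and $u_i\in2^{m_i}$. Partition $\omega$ into infinite sets $P_t$, one for each node, so that the members of $P_t$ exceed all the $m_i$ occurring in $t$. Let $t(m)$ be the node with $m\in P_{t(m)}$, and let $j(m)$ be its length.

**(1.2) Lemma.** *There are nonprincipal ultrafilters $U_t$ on $P_t$ such that the filter*
$$\mathcal F=\{F\subseteq\omega: F\cap P_t\in U_t\text{ for all }t\}$$
*has the following properties.*

1. *Every countable subfamily of $\mathcal F$ has a pseudo-intersection in $\mathcal F$.*
2. *If $e(m)\le m<f(m)$ for all $m$, and $e\to\infty$, then there is $F\in\mathcal F$ such that $f(m)\le e(m')$ whenever $m<m'$ are in $F$.*

*Proof.* Call a set *wide* if it meets every $P_t$ in an infinite set. A $\subseteq^*$-decreasing $\omega$-sequence of wide sets has a wide pseudo-intersection. Each wide set has a wide subset which is as sparse as (2) demands. It also has a wide subset whose trace on a given $P_t$ is contained in, or disjoint from, a given set.

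By CH there is a $\subseteq^*$-decreasing sequence $(D_\alpha:\alpha<\omega_1)$ of wide sets meeting all these requirements. Let $U_t$ be generated by the sets $D_\alpha\cap P_t$ and the cofinite subsets of $P_t$. Then (2) holds.

Given $F_i\in\mathcal F$ for $i<\omega$, choose $\alpha$ with $D_\alpha\cap P_t\subseteq^*F_i$ for all $t,i$. If $(t_k)$ lists the nodes, then $\bigcup_k(D_\alpha\cap P_{t_k}\cap\bigcap_{i\le k}F_i)$ witnesses (1). ∎

The usual diagonal argument for selective ultrafilters now applies to $\mathcal F$.

**(1.3) Lemma.** *Suppose $F_\eta\in\mathcal F$ for each finite increasing sequence $\eta$. There is $\{m_0<m_1<\cdots\}\in\mathcal F$ with $m_k\in F_{(m_0,\dots,m_{k-1})}$ for all $k$.*

*Proof.* Let $F\subseteq F_\emptyset$ be a pseudo-intersection of the $F_\eta$ in $\mathcal F$. Choose $f(m)>m$ so that $F\setminus f(m)\subseteq F_\eta$ for all $\eta$ with entries at most $m$. Intersect $F$ with a set given by (1.2)(2) for $f$ and $e(m)=m$. ∎

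## §2. THE FIRST FORCING: DEFINITIONS

Let $\Sigma_i=\{0,1\}^{i+1}$ and $\Omega=\prod_i\Sigma_i^\omega$. A point $y\in\Omega$ has *rows* $y_i\in\Sigma_i^\omega$. Put $\pi_n(y)=(y_i)_{i\ge n}$. For $c\in\Sigma_{j(m)}$ put
$$C(m,c)=\{y\in\Omega:y_{j(m)}(m)=c\}.$$

**(2.1) Definition.** In $L$, a *condition* is a nonempty closed $p\subseteq\Omega$ such that, for every clopen $O$ and every $n$:

- (A) $\pi_n[p\cap O]$ is clopen in $\pi_n[p]$.
- (B) There is $F\in\mathcal F$ such that $\pi_{n+1}[p\cap O\cap C(m,c)]=\pi_{n+1}[p\cap O]$ whenever $m\in F$, $j(m)=n$ and $c\in\Sigma_n$.

Conditions are ordered by inclusion. The space $\Omega$ is a condition, and so is every nonempty relatively clopen subset of a condition.

If $\pi_n[q]\subseteq\pi_n[p]$, put $p\wedge_nq=p\cap\pi_n^{-1}[\pi_n[q]]$. Write $q\le_np$ if $q=p\wedge_nq$; that is, $q$ restricts only the rows from $n$ on.

**(2.2) Lemma.**

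1. *If $p,q$ are conditions and $\pi_n[q]\subseteq\pi_n[p]$, then $p\wedge_nq$ is a condition.*
2. *If $p_{k+1}\le_kp_k$ for all $k$, then $\bigcap_kp_k$ is a condition.*

*Proof.* Let $Z\subseteq\pi_n[p]$ be nonempty and closed, and let $r=p\cap\pi_n^{-1}[Z]$. For $i\le n$ and any set $O$, we get $\pi_i[r\cap O]$ from $\pi_i[p\cap O]$ by keeping the points which project into $Z$. So $r$ satisfies (A) at indices $\le n$ and (B) at indices $<n$. This proves (2).

For (1), take $Z=\pi_n[q]$. By (A), for clopen $O$ the set $\pi_n[r\cap O]$ equals $\pi_n[q\cap O']$ for some clopen $O'$. So $r$ inherits the remaining instances of (A) and (B) from $q$. ∎

**(2.3) THE GENERIC POINT.** A generic filter $G$ has a single point $x$ in its intersection. Given a closed set, each condition either lies inside it or has a clopen part disjoint from it. Hence every constructible closed set containing $x$ contains a member of $G$, and $L[G]=L[x]$.

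Identify the spaces $\pi_n[\Omega]$ with $2^\omega$, uniformly recursively, and let $b_n\in2^\omega$ be $\pi_n(x)$. Let $[\gamma]_n$ denote the $\gamma$-th element of $L[b_n]$ in its canonical well-ordering.

By (2.2)(1), the map $p\mapsto\pi_n[p]$ is a projection of forcing notions onto its range. The projected generic filter determines $b_n$. Therefore:

$(*)$ *Whether $p$ forces that $L[b_n]$ satisfies a given statement about $b_n$ and constructible parameters depends only on $\pi_n[p]$.*

**(2.4) SYSTEMS.** Fix a recursive $\ell:\omega\to\omega$ taking each value infinitely often. Let $S_k=\prod_{i<k}\Sigma_{\ell(i)}$, and call $\ell(i)$ the *level* of coordinate $i$. For $\sigma\ne\sigma'$ in $S_k$ put
$$d(\sigma,\sigma')=1+\max\{\ell(i):\sigma(i)\neq\sigma'(i)\},$$
and put $d(\sigma,\sigma)=0$. This is an ultrametric.

A *$k$-system* is a family $(p_\sigma:\sigma\in S_k)$ of conditions, its *leaves*, such that $\pi_n[p_\sigma]$ and $\pi_n[p_{\sigma'}]$ are equal for $n\ge d(\sigma,\sigma')$ and disjoint for smaller $n$. A *refinement* is a $k$-system with smaller leaves. We use four operations.

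*Shrinking.* Given $q\le p_\sigma$, replace each $p_{\sigma'}$ by $p_{\sigma'}\wedge_{d(\sigma,\sigma')}q$. The ultrametric inequality shows that the result is a system. By repeated shrinking we can put all the leaves into a given dense open set. If $q\le_np_\sigma$, then every leaf is replaced by a $\le_n$-extension.

*Splitting.* Choose $m$ with $j(m)=\ell(k)$ at which (B) holds for all the leaves, with $O=\Omega$. The sets $p_{\sigma^\frown c}=p_\sigma\cap C(m,c)$ form a $(k+1)$-system.

*Marking at $m$.* Let $i<k$ be the last coordinate of level $j(m)$, and replace each $p_\sigma$ by $p_\sigma\cap C(m,\sigma(i))$. If there is no such $i$, do nothing. By (B), for all $m$ in some member of $\mathcal F$ this gives a refinement and does not change the $\pi_{j(m)+1}$-projections.

*Localizing.* A *configuration* is a family of points $y^\sigma\in p_\sigma$ such that $y^\sigma$ and $y^{\sigma'}$ agree on the rows from $d(\sigma,\sigma')$ on. Configurations exist: choose the points one at a time, matching each with a $d$-nearest predecessor. Shrinking a leaf to a clopen neighborhood of its point keeps the whole configuration inside the system. So we can refine the system into any prescribed neighborhoods of the $y^\sigma$.

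**(2.5) FUSION.** A *fusion* below $p$ is the following construction in $L$, starting from the $0$-system $(p)$. At stage $k$:

- (i) Split the current system, and refine so that each leaf decides $b_n\restriction k$ for all $n\le k$.
- (ii) *Prepare:* make any refinement, and name a set $F_k\in\mathcal F$ at whose members marking is possible.
- (iii) Receive $m_k\in F_k$, and mark at $m_k$.
- (iv) *Respond:* make any refinement.

Once rules for (ii) and (iv) are fixed, (1.3) gives a run with $D=\{m_k:k<\omega\}\in\mathcal F$. We always use such a run. Its *limit* $q$ is the intersection, over all stages, of the union of the leaves.

The limit is a condition. Indeed, the leaves give a homeomorphism $\varepsilon\mapsto y^\varepsilon$ of $\prod_i\Sigma_{\ell(i)}$ onto $q$. We have $\pi_n(y^\varepsilon)=\pi_n(y^{\varepsilon'})$ exactly when $\varepsilon$ and $\varepsilon'$ agree at all coordinates of level $\ge n$. This gives (A).

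For (B), membership in a clopen set $O$ depends on finitely many coordinates of $\varepsilon$. For all large $m\in D$ with $j(m)=n$, the entry $y^\varepsilon_n(m)$ equals a later coordinate of level $n$. That coordinate can be changed freely without affecting $O$ or $\pi_{n+1}$.

By omitting an initial segment of $F_k$, we can arrange the following for any given $e\to\infty$: leaves with disjoint $\pi_n$-projections allow no common value of $b_n\restriction e(m_k)$. When $q\in G$, the *true leaf* at a stage is the one containing $x$.

## §3. THE FIRST FORCING: BASIC LEMMAS

The proofs in this section are density arguments. We fix names for the given objects and work below a condition forcing the hypotheses.

**(3.1) Lemma.** *The following hold in $L[x]$.*

1. *If $h:\omega\to L$, there is a constructible sequence of finite sets $\Gamma_k$ with $h(k)\in\Gamma_k$.*
2. *Let $n,e\in\omega^\omega$ be constructible, with $e\to\infty$. Suppose $g(m)\in L$ is defined in $L[b_{n(m)}]$ by one formula from $m$, $b_{n(m)}$ and a constructible parameter. Then there are $F\in\mathcal F$ and a constructible $\hat g$ such that*
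$$g(m)=\hat g(m,\,b_{n(m)}\restriction e(m))\qquad(m\in F).$$
3. *Let $e,f$ be constructible and as in (1.2)(2), and let $(r_m)$ be a sequence in $2^\omega$. Then there are $F\in\mathcal F$ and a constructible $\rho$ such that*
$$r_m\restriction f(m')=\rho(m,m',r_m\restriction e(m'))\qquad(m<m'\text{ in }F).$$

*Proof.* (1) At stage $k$ of a fusion, let every leaf decide $h(k)$.

(2) Respond to $m=m_k$ by deciding $g(m)$ on every leaf. By $(*)$, leaves with the same $\pi_{n(m)}$-projection decide the same value. By (2.5), we may assume that $b_{n(m)}\restriction e(m)$ identifies this projection for the true leaf.

(3) To prepare stage $k$, consider in turn each $i<k$ and each pair of leaves. If some refinement makes the two leaves decide a bit of $r_{m_i}$ oppositely, pass to it. Choose $F_k$ so that $e$ exceeds, on $F_k$, the positions of all these bits. Respond by deciding $r_{m_i}\restriction f(m_k)$ on every leaf, for all $i<k$. Two leaves which decide this string differently could have been separated in the preparation, so they were. They therefore disagree already below $e(m_k)$. ∎

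By (1), $\omega_1$ is preserved. The forcing has size $\aleph_1$, so all cardinals are preserved. Also, every member of $\omega^\omega$ is bounded by a constructible function. Consequently every finite-to-one partial function on $\omega$ is bounded from below by a constructible $e\to\infty$.

We shall also use the following consequence of (1).

$(**)$ *If $(E_t)\in L[x]$ and $E_t\in U_t$ for all $t$, then some $F\in\mathcal F$ has $F\cap P_t\subseteq E_t$ for all $t$.*

To see this, intersect the finitely many candidates for $E_t$ which belong to $U_t$.

**(3.2) Lemma.** *The following hold in $L[x]$.*

1. *$b_n\notin L[b_{n+1}]$.*
2. *Suppose $X\subseteq L$ is a set and $X\notin L[b_{n+1}]$. Then there is a constructible sequence of finite sets $R_i$ and functions $\varphi_i$ with $b_n(i)=\varphi_i(X\cap R_i)$.*
3. *Suppose $(n_i)$ is constructible, $r_i\in2^\omega$ and $r_i\ne b_{n_i}$. Then there is a constructible sequence of trees $Q_n\subseteq2^{<\omega}$ with $b_n\in[Q_n]$ and $r_i\notin[Q_{n_i}]$.*
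4. *Every nonconstructible real has the degree of some $b_n$.*

*Proof.* (1) Suppose $p\Vdash b_n=[\gamma]_{n+1}$. By (B), $p$ has two extensions with the same $\pi_{n+1}$-projection which decide an entry of row $n$ differently. This contradicts $(*)$.

For (2) and (3) we use a claim.

*Claim.* Suppose $X\notin L[b_{n+1}]$ is forced, $Y$ is any name for a set, and $d(\sigma,\sigma')>n$. Then the system can be refined so that, for some $\xi$, the leaf at $\sigma$ decides "$\xi\in X$", the leaf at $\sigma'$ decides "$\xi\in Y$", and the decisions are opposite.

First, there are $q_0,q_1\le p_\sigma$ with the same $\pi_{n+1}$-projection which decide some "$\xi\in X$" oppositely. Otherwise, by (2.2)(1) and (2.3), $p_\sigma$ would force
$$X=\{\xi:\exists q\le p_\sigma\ (q\Vdash\xi\in X\text{ and }\pi_{n+1}(x)\in\pi_{n+1}[q])\},$$
and this set is in $L[b_{n+1}]$. Now let $q'\le p_{\sigma'}\wedge_{d(\sigma,\sigma')}q_0$ decide "$\xi\in Y$". Shrink at $\sigma$ to the appropriate $q_i$, and then at $\sigma'$ to $q'$. This proves the Claim.

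(2) At stage $k\ge n$ of a fusion, apply the Claim with $Y=X$ to all pairs at distance greater than $n$. The restriction of $X$ to the finitely many $\xi$ used identifies the $\pi_n$-projection of the true leaf. So it determines $b_n\restriction k$.

(3) At stage $k$, let $n=n_k$. First make each leaf decide some bit of $r_k$ and the same bit of $b_n$ oppositely. Then apply the Claim, with $X=b_n$ and $Y=r_k$, to all ordered pairs at distance greater than $n$. The limit $q$ forces $r_k\notin\pi_{n_k}[q]$ for all $k$. Let $Q_n$ be the tree of $\pi_n[q]$.

(4) By (2), it suffices to consider a real $z$ forced to lie in every $L[b_n]$. Suppose $p_k\Vdash z=[\gamma_k]_k$. Take $q\le p_k$ which decides $z(k)$ and forces $z=[\gamma_{k+1}]_{k+1}$ for some $\gamma_{k+1}$. Both facts are statements in $L[b_k]$ about $[\gamma_k]_k$. By $(*)$, the condition $p_{k+1}=p_k\wedge_kq$ forces them too. The condition $\bigcap_kp_k$ decides $z$. ∎

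In the next two lemmas, fix a node $t$ of length $j$ and $c\in\Sigma_j$. Put $A=\{m\in P_t:x_j(m)=c\}$.

**(3.3) Lemma.**

1. *Each subset of $P_t$ in $L[b_{j+1}]$ contains, or is disjoint from, a member of $U_t$.*
2. *In $L[x]$, the sets $A\cap E$, for $E\in U_t$, generate a nonprincipal ultrafilter $W$ on $P_t$.*

*Proof.* By (B) and density, each $A\cap E$ is infinite.

For $m\in P_t$ let $C_{m,n}=C(m,c)$ if $n\le j$, and $C_{m,n}=\Omega$ if $n>j$. An *$n$-sequence on $p$* is a sequence $(Y_m:m\in P_t)$ of relatively clopen subsets of $p$, membership in which depends only on $\pi_n$. It is *avoidable on $p$* if some $q\le p$ has $q\cap C_{m,n}\cap Y_m=\emptyset$ for $U_t$-most $m$. An unavoidable sequence stays unavoidable when restricted to a stronger condition.

*Claim.* If $Y$ is an unavoidable $n$-sequence on $p$, then there are $p'\le_np$ and an unavoidable $(n+1)$-sequence $Y'$ on $p'$ with $Y'_m\cap C_{m,n}\subseteq Y_m$ for all $m$.

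For $q\le p$, put
$$Y^q_m=\{y:\pi_{n+1}(y)\notin\pi_{n+1}[(q\cap C_{m,n})\setminus Y_m]\}.$$
By (A), this restricts to an $(n+1)$-sequence on $q$, and to one on $p\wedge_nq$.

Suppose that $Y^q$ is unavoidable on $q$, for some $q$. Let $p'=p\wedge_nq$ and $Y'_m=p'\cap Y^q_m$. Since $p'$ and $q$ have the same $\pi_n$-projection, the required inclusion holds. If $r\le p'$ witnessed that $Y'$ is avoidable, then $q\wedge_nr$ would do so for $Y^q$. Thus the Claim holds in this case.

Suppose instead that $Y^q$ is avoidable on $q$ for every $q\le p$. If $q'$ witnesses this, then $r=q\wedge_{n+1}q'$ satisfies
$$\pi_{n+1}[(r\cap C_{m,n})\setminus Y_m]=\pi_{n+1}[r\cap C_{m,n+1}]\quad\text{for $U_t$-most }m.\tag{$\dagger$}$$
This property passes to $\le_{n+1}$-extensions of $r$. So in preparing a stage of a fusion we can arrange $(\dagger)$ for every leaf, with equality at all $m\in F_k\cap P_t$.

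Suppose we then mark at $m\in P_t$, at a stage which has a coordinate of level $j$. Each marked leaf $r'$ is either disjoint from $C_{m,n}$ or contained in it. In the latter case,
$$\pi_{n+1}[r'\setminus Y_m]=\pi_{n+1}[r'].$$
For $n\le j$ this is immediate from $(\dagger)$. For $n>j$ it follows because marking did not change the $\pi_n$-projection.

Respond by removing $Y_m$ from the leaves contained in $C_{m,n}$. This preserves all $\pi_{n+1}$-projections and treats leaves with equal $\pi_n$-projections alike, so it is a refinement. The limit witnesses that $Y$ is avoidable. This contradiction proves the Claim.

Now let $n_0$ be $j+1$ for (1), and $0$ for (2). Let $X\subseteq P_t$ be in $L[b_{n_0}]$. By fusion and $(*)$, we may assume that there is an $n_0$-sequence $Y$ on $p$ such that $p$ forces $X=\{m:x\in Y_m\}$. If $Y$ is avoidable, then an extension of $p$ forces $X$ to be disjoint from some $E\in U_t$ in case (1), or from some $A\cap E$ in case (2).

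Otherwise, apply the Claim successively for $n=n_0,n_0+1,\dots$, obtaining sequences $Y^n$. Whenever $n>j$, insert the following step before the next application. By unavoidability, $Y^n_m\neq\emptyset$ for $U_t$-most $m$. Name a member of $\mathcal F$ whose trace on $P_t$ consists of such $m$, and receive a number $m$ from it. If $m\in P_t$, replace the current condition by its clopen part $Y^n_m$. This is a $\le_n$-extension.

By (1.3) we may assume that the numbers received form a set $D\in\mathcal F$. By (2.2)(2), the intersection $q$ of the conditions is a condition. For $m\in D\cap P_t$, the inclusions in the Claim give $q\cap C_{m,n_0}\subseteq Y_m$. So $q$ forces $D\cap P_t\subseteq X$ in case (1), and $D\cap A\subseteq X$ in case (2). ∎

**(3.4) Lemma.** *In $L[x]$, let $h:P_t\to\delta$ for some ordinal $\delta$. Let $\mathcal W_h$ be the set of constructible $S\subseteq\omega\times2^{<\omega}\times\delta$ such that*
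$$(m,\ b_{j+1}\restriction m,\ h(m))\in S\quad\text{for $W$-most }m.$$
*If $\mathcal W_h\in L[b_{j+1}]$, then $h$ agrees modulo $W$ with a function in $L[b_{j+1}]$.*

*Proof.* Let $p$ force that there is no such function. After a preliminary fusion, there are locally constant functions $h_m$ on $p$ with $h(m)=h_m(x)$. We perform a second fusion. Call a leaf $p_\sigma$ *active* if the last coordinate of $\sigma$ of level $j$ has value $c$. Group the active leaves into classes according to their $\pi_j$-projections.

Let $r$ be an active leaf, let $m\in P_t$ be a place where marking is possible, and let $w\in\pi_{j+1}[r]$. Define a point $s_m(r,w)\in r\cap C(m,c)$ over $w$ by choosing its rows $j,j-1,\dots,0$ in turn, each lexicographically least. By (A), this point depends continuously on $w$. Moreover, the function
$$m\mapsto h_m(s_m(r,\pi_{j+1}(x)))$$
belongs to $L[b_{j+1}]$ whenever $\pi_{j+1}(x)\in\pi_{j+1}[r]$.

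To prepare a stage, treat the classes in order. Consider each leaf $r$ of the current class, and each leaf $r'$ of a later class with the same $\pi_{j+1}$-projection. By our assumption, (3.3)(2) and continuity, we can shrink $r'$ so that, for $U_t$-most $m$,
$$h_m(y)\neq h_m(s_m(r,\pi_{j+1}(y)))\quad\text{for all }y\in r'\cap C(m,c).$$
This replaces the leaves of the current and earlier classes by $\le_{j+1}$-extensions. It therefore only restricts their maps $s_m$, and it preserves the inequalities already arranged. Choose $F_k$ so that all these maps are defined and all these inequalities hold for $m\in F_k\cap P_t$.

To respond to $m\in P_t$, take a configuration $(y^\sigma)$ in the marked system. For active $\sigma$, replace $y^\sigma$ by $s_m(p_\sigma,\pi_{j+1}(y^\sigma))$. The result is still a configuration, since the choice of row $i$ depends only on the later rows and on $\pi_i[p_\sigma]$. Localize around it so that $h_m$ is constant on each leaf.

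Two active leaves in different classes now have either different values of $h_m$ or disjoint $\pi_{j+1}$-projections. By (2.5), we may assume that $b_{j+1}\restriction m$ distinguishes them in the latter case. So, for all large $k$ with $m_k\in A$, a fixed constructible function computes $b_j\restriction k$ from $(m_k,b_{j+1}\restriction m_k,h(m_k))$. Hence $b_j$ is constructible from $\mathcal W_h$. By (3.2)(1), $\mathcal W_h\notin L[b_{j+1}]$. ∎

## §4. THE CODING CONDITIONS

**(4.1) Definition.** Work in $L[x]$. For a node $t$ of length $j$, put
$$A_t=\{m\in P_t:x_j(m)=b_0\restriction(j+1)\}.$$
Let $W_t$ be the ultrafilter generated by $U_t$ and $A_t$, as in (3.3). For $m\in P_t$ put
$$t*m=t^\frown(m,\ b_{j+1}\restriction m).$$

For $F\in\mathcal F$, let $T(t,F)$ be the set of nodes reached from $t$ by zero or more steps $s\mapsto s*m$ with $m\in F\cap A_s$. Define $T^+(t,F)$ in the same way, with $P_s$ in place of $A_s$. The nodes of $T(\emptyset,\omega)$ are called *true*.

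The *coding conditions* are the sets $T(t,F)$ with $t$ true, ordered by inclusion. This forcing is $\sigma$-centered and atomless. A generic filter $H$ gives a branch $(t_j:j<\omega)$, with $t_{j+1}=t_j*a(j)$. Since $t_j=t(a(j))$, the branch is constructible from $a$, and $L[x][H]=L[x,a]$.

**(4.2) DIAGONALIZATION.** Let $(F_t)\in L[x]$ be a family of members of $\mathcal F$. Apply $(**)$ to the sets $P_s\cap\bigcap_{t\subseteq s}F_t$. We get one $F\in\mathcal F$ with
$$T(t,F)\subseteq T(t,F_t)\quad\text{and}\quad T^+(t,F)\subseteq T^+(t,F_t)\qquad\text{for all }t.$$
We call this *diagonalizing*. Density now gives two facts about families in $L[x]$.

- (G1) If $X_t\in W_t$ for all $t$, then $a(j)\in X_{t_j}$ for all large $j$. In particular, each $F\in\mathcal F$ contains almost all the $a(j)$.
- (G2) If $F_t\in\mathcal F$ for all $t$, then $T(t_j,F_{t_j})\in H$ for all large $j$.

Say that a true node $t$ *favors* a sentence if some $T(t,F)$ forces it. By diagonalizing, $t$ favors a sentence exactly when $t*m$ does so for $W_t$-most $m$.

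Every true node favors either a given sentence or its negation. Indeed, if $t$ favors neither, then neither do $W_t$-most of its successors. By $(**)$ there is then a condition $T(t,F)$ none of whose nodes favors either. Such a condition has no extension deciding the sentence, which is impossible.

Thus a name $z$ for a member of $2^\omega$ has a *favored value* $z^t\in2^\omega\cap L[x]$, defined bit by bit.

**(4.3) Lemma.** *In $L[x]$, assign to each true node $t$ a number $k_t$ and a finite set $\mathcal Z_t$ of names for members of $2^\omega$. There is a constructible $e\to\infty$, with $e(m)\le m$, such that for all large $j$ we have $e(a(j))\ge k_{t_j}$ and*
$$z\restriction e(a(j))=z^{t_j}\restriction e(a(j))\qquad(z\in\mathcal Z_{t_j}).$$

*Proof.* For $m\in A_t$, let $\delta(m)$ be the largest $i\le m$ such that $z^{t*m}\restriction i=z^t\restriction i$ for all $z\in\mathcal Z_t$. For each $i$ we have $\delta(m)\ge i$ for $W_t$-most $m$.

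By (3.1)(1) and (1.2)(1), any countably many members of $W_t$ have a pseudo-intersection in $W_t$. So $\delta\to\infty$ on some $X_t\in W_t$. After deleting finitely many points from each $X_t$, we have $\delta\to\infty$ on their union. Take a constructible $e\to\infty$ with $e(m)\le m$, and with $e\le\delta$ on this union.

Apply (G1) to the sets $\{m\in X_t:e(m)\ge k_t\}$. Apply (G2) to conditions with root $t*m$ which force $z\restriction m=z^{t*m}\restriction m$ for all $z\in\mathcal Z_t$. ∎

**(4.4) Lemma.** *For every $n$, $b_0\in L[a,b_n]$. However, $b_0\notin L[a]$.*

*Proof.* For $j\ge n$, the pair $(a,b_n)$ computes $x_j(a(j))=b_0\restriction(j+1)$. This gives the first assertion.

Call a constructible Borel set $B\subseteq\omega^\omega$ *certain at $t$* if, for some $F\in\mathcal F$, it contains the sequence of first coordinates of every branch of $T^+(t,F)$. The tree $T^+(t,F)$ is defined from $b_{|t|+1}$. So, by $\Pi^1_1$-absoluteness, certainty at $t$ and at its successors can be computed in $L[b_{|t|+1}]$.

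We show, by induction on $B$, that at every node either $B$ or its complement is certain. This is clear for the sets $\{a':a'(i)=m\}$, and it is preserved by complementation.

Suppose $B=\bigcup_iB_i$ is not certain at $t$. Whenever $B$ is not certain at a node $s$, it is not certain at $s*m$ for $U_s$-most $m$. This follows from (3.3)(1), since otherwise diagonalizing would make it certain at $s$. Hence there is $F$ such that $B$ is certain at no node of $T^+(t,F)$. At each such node $s$, the induction hypothesis makes the complement of $\bigcup_{i\le|s|}B_i$ certain. Diagonalizing shows that the complement of $B$ is certain at $t$.

It follows that a true node $t$ favors "$a\in B$" exactly when $B$ is certain at $t$.

Suppose $b_0\in L[a]$. Since $\omega_1$ is preserved, $b_0=\Phi(a)$ for some constructible Borel map $\Phi$. Some $T(t,F)$ forces this. Then $b_0(i)=1$ exactly when $\{a':\Phi(a')(i)=1\}$ is certain at $t$. So $b_0\in L[b_{|t|+1}]$, contrary to (3.2)(1). ∎

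## §5. DECODING

Fix $z\in2^\omega\cap L[x,a]$ and a name for it in $L[x]$.

**(5.1) Lemma.** *If $z\notin L[x]$, then $a\in L[z]$.*

*Proof.* Take $e$ from (4.3), with $\mathcal Z_t=\{z\}$. Put $r_m=z^{t(m)*m}$ when $t(m)*m$ is true, and let $r_m$ be zero otherwise. Choose a constructible $f$ with $f(m)>m$ such that $f(m)$ exceeds the position of the first difference between $r_m$ and $z^{t(m)}$, whenever there is one. Using (G2), we have for all large $j$
$$z\restriction e(a(j))=z^{t_j}\restriction e(a(j)),\qquad z\restriction f(a(j))=z^{t_{j+1}}\restriction f(a(j)).$$

Call $j$ a *change* if $z^{t_{j+1}}\ne z^{t_j}$. Since $z\notin L[x]$, there are infinitely many changes. Take $F$ and $\rho$ from (3.1)(3), and shrink $F$ to satisfy (1.2)(2).

Let $m=a(i)$ with $i$ large, and let $j$ be the first change after $i$. Then $z^{t_j}=r_m$. So $z$ agrees with $r_m$ below $e(a(j))$, but not below $f(a(j))$. Therefore $a(j)$ is the least $m'\in F$ above $m$ such that
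$$z\restriction f(m')\ne\rho(m,m',z\restriction e(m')).$$
Iterating this rule, $L[z]$ finds infinitely many values $a(j)$. Each of them gives $a\restriction j$, through the node $t(a(j))$. ∎

**(5.2) TYPES.** A *type* is an ultrafilter on the Boolean algebra of constructible Borel subsets of $\omega^\omega\times2^\omega$. For a true node $t$, let
$$\tau_t=\{B: t\text{ favors }(a,z)\in B\}.$$
By (4.2), this is a type, and $B\in\tau_t$ exactly when $B\in\tau_{t*m}$ for $W_t$-most $m$. Call $t$ *tame* if $\tau_t\in L[b_{|t|+1}]$.

**(5.3) Lemma.** *If infinitely many $t_j$ are not tame, then $b_0\in L[a,z]$.*

*Proof.* Suppose $t$ is true and not tame. Apply (3.2)(2) to $X=\tau_t$ and $n=|t|$, and define a constructible Borel map into $2^\omega$ by
$$\Theta_t(a',z')(i)=\varphi_i(\{B\in R_i:(a',z')\in B\}).$$
The favored value of $\Theta_t(a,z)$ at $t$ is $b_{|t|}$.

By (3.1)(1), there is a constructible sequence of finite sets $\mathcal T_t$ of Borel maps into $2^\omega$ with $\Theta_t\in\mathcal T_t$ for all such $t$. For true $t$ and $\Theta\in\mathcal T_t$, write $\Theta^t$ for the favored value of $\Theta(a,z)$ at $t$.

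By (3.2)(3), there is a constructible sequence of trees $Q_j$ such that $\Theta^t\in[Q_{|t|}]$ exactly when $\Theta^t=b_{|t|}$. Choose $k_t$ so that the other values $\Theta^t$ have left $Q_{|t|}$ by level $k_t$. Apply (4.3) to these numbers and to the names $\Theta(a,z)$, obtaining $e$.

In $L[a,z]$, search at each $j$ for $\Theta\in\mathcal T_{t_j}$ such that $\Theta(a,z)\restriction e(a(j))\in Q_j$. The search succeeds infinitely often. For large $j$, any string it finds equals $b_j\restriction e(a(j))$.

Finally, apply (3.1)(2) to $g(m)=x_{j(m)}(m)$, with $n(m)=j(m)$. For large $j$, it converts the string found into $x_j(a(j))=b_0\restriction(j+1)$. ∎

**(5.4) Lemma.** *If all but finitely many $t_j$ are tame, then $z\in L[a]$.*

*Proof.* For tame $t$, define $\gamma_t$ by $\tau_t=[\gamma_t]_{|t|+1}$. We shall compute $\gamma_{t_{j+1}}$ from $\gamma_{t_j}$ in $L[a]$.

Fix a node $t$ of length $j$. For $m\in P_t$ let
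$$K_m=\{(a',z'):t(a'(j+1))=t*m\}.$$
Thus $K_m\in\tau_{t*m}$ when $t*m$ is true.

*Gluing.* Suppose $(B_m:m\in P_t)\in L[b_{j+1}]$ is a sequence of constructible Borel sets. Then a single constructible Borel set $B$ agrees with $B_m$ on $K_m$ for $U_t$-most $m$. Indeed, by (3.1)(2), $B_m$ is a constructible function of $(m,b_{j+1}\restriction m)$ for $U_t$-most $m$. On $K_m$, this pair is the last entry of $t(a'(j+1))$. The same argument glues Borel maps with finite ranges.

Say that a function $g:P_t\to\mathrm{Ord}$ in $L[b_{j+1}]$ *represents* a type $\tau\in L[b_{j+1}]$ at $t$ if:

- for $U_t$-most $m$, the set $[g(m)]_{j+2}$ is a type containing $K_m$;
- each $B\in\tau$ belongs to $[g(m)]_{j+2}$ for $U_t$-most $m$.

This relation is definable in $L[b_{j+1}]$.

*Claim 1.* Two functions $g,g'$ representing the same type agree at $U_t$-most $m$.

Otherwise they differ at $U_t$-most $m$, by (3.3)(1). In $L[b_{j+1}]$, choose $B_m\in[g(m)]_{j+2}\setminus[g'(m)]_{j+2}$ for $U_t$-most $m$, and glue these sets to get $B$. Neither $B$ nor its complement can belong to the represented type. This is a contradiction.

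*Claim 2.* Suppose $t$ is tame, and $t*m$ is tame for $W_t$-most $m$. Then some $g$ represents $\tau_t$ at $t$ and satisfies $g(m)=\gamma_{t*m}$ for $W_t$-most $m$.

Put $h(m)=\gamma_{t*m}$ when this is defined, and $h(m)=0$ otherwise. Take a constructible sequence of finite sets of ordinals $\Gamma_m\ni h(m)$. Finitely many distinct ultrafilters can be separated by a partition. So in $L[b_{j+1}]$ we can choose constructible Borel maps $\Psi_m$ into $\Gamma_m$ such that
$$\Psi_m^{-1}\{\gamma\}\in[\gamma]_{j+2}\quad\text{whenever }\gamma\in\Gamma_m\text{ and }[\gamma]_{j+2}\text{ is a type}.$$
By gluing, there is a constructible Borel map $\Psi$ with countable range which equals $(m,b_{j+1}\restriction m,\Psi_m(\cdot))$ on $K_m$, for $U_t$-most $m$. In the notation of (3.4),
$$S\in\mathcal W_h\iff\Psi^{-1}[S]\in\tau_t.$$
Since $t$ is tame, $\mathcal W_h\in L[b_{j+1}]$. By (3.4), $h$ agrees modulo $W_t$ with some $g\in L[b_{j+1}]$. Each requirement for $g$ to represent $\tau_t$ then holds on a set in $W_t\cap L[b_{j+1}]$. By (3.3)(1), it holds at $U_t$-most $m$. This proves Claim 2.

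Now let $t$ vary. Take a constructible family of finite sets of ordinals $\Delta_t$ with $\gamma_t\in\Delta_t$ for tame $t$. For $\gamma\in\Delta_t$, define two objects in $L[b_{|t|+1}]$, using zero when the definition does not apply:

- $g_{t,\gamma}$ is the least function representing $[\gamma]_{|t|+1}$ at $t$;
- $v_{t,\gamma}$ is the string $v\in2^{|t|}$ such that $\{(a',z'):v\subseteq z'\}$ belongs to the type $[\gamma]_{|t|+1}$.

By (3.1)(2), for $m$ in a member of $\mathcal F$, the finite list
$$\big((g_{t(m),\gamma}(m),\ v_{t(m),\gamma}):\gamma\in\Delta_{t(m)}\big)$$
is a constructible function of $m$ and $b_{j(m)+1}\restriction m$. When $m=a(j)$, both arguments are recorded in the node $t(a(j+1))$. So $L[a]$ can compute these lists for all large $j$.

For large $j$, both $t_j$ and $t_{j+1}$ are tame. By (G1), $W_{t_j}$-most successors of $t_j$ are then tame. The two Claims, (G1) and (G2) give, for all large $j$,
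$$\gamma_{t_{j+1}}=g_{t_j,\gamma_{t_j}}(a(j)),\qquad z\restriction j=v_{t_j,\gamma_{t_j}}.$$
Starting from one ordinal, $L[a]$ can carry out this recursion and recover $z$. ∎

**(5.5) PROOF OF THEOREM 1.** Both forcings preserve cardinals. Let $\mathbf a$, $\mathbf b_n$ and $\mathbf 1$ be the degrees of $a$, $b_n$ and $(a,b_0)$ in $L[x,a]$.

By (3.2), the degrees represented in $L[x]$ are $\mathbf 0$ and the strictly decreasing $\mathbf b_n$. The real $a$ is not in $L[x]$. By (4.4), $\mathbf a<\mathbf 1$ and $\mathbf a\vee\mathbf b_n=\mathbf 1$. In particular, $\mathbf a$ is incomparable with every $\mathbf b_n$.

If $z$ is a real outside $L[x]$, then $a\in L[z]$ by (5.1). By (5.3) and (5.4), the degree of $z$ is either $\mathbf 1$ or $\mathbf a$. So there are no other degrees, and $\mathbf a\wedge\mathbf b_n=\mathbf 0$ for every $n$. ∎
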